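\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathcal Z}
\newcommand{\Cs}{\mathrm{C}^*}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\under}{\vartriangleleft}

\title[Nuclear dimension via rotations]{Nuclear dimension of simple $\mathrm{C}^*$-algebras via rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Castillejos, Evington, Tikuisis, White and Winter that separable, simple, unital, nuclear, $\Z$-stable $\Cs$-algebras have nuclear dimension at most one, together with their bound on the decomposition rank. The unitary equivalences behind the theorem are built from explicit rotations. Neither complemented partitions of unity nor the structure theory of relative commutants is needed.
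\end{abstract}

\maketitle

\section*{Introduction}

\noindent
Nuclear dimension (\cite{WZ10}) and decomposition rank (\cite{KW04}) count the order zero maps needed to approximate a nuclear $\Cs$-algebra by finite dimensional ones. Toms and Winter conjectured that, for simple algebras, finiteness of this count is equivalent to absorption of the Jiang--Su algebra $\Z$ of \cite{JS99}; see \cite{EHSSTW} for the history and the recent resolution of their full conjecture. In the unital case, this equivalence was completed by Castillejos, Evington, Tikuisis, White and Winter.

\begin{introtheorem}[{\cite[Theorem A]{CETWW}}]\label{ThmA}
An infinite dimensional, separable, simple, unital, nuclear $\Cs$-algebra has finite nuclear dimension if and only if it is $\Z$-stable.
\end{introtheorem}

The forward implication is an earlier theorem of Winter (\cite{Wi12}), which is quoted here, as it is in \cite{CETWW}. The main result of \cite{CETWW} is the converse, in the following sharp form.

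\begin{introtheorem}[{\cite[Theorem B]{CETWW}}]\label{ThmB}
Every separable, simple, unital, nuclear, $\Z$-stable $\Cs$-algebra $A$ satisfies $\dim_{\mathrm{nuc}}(A)\leq 1$. When $A$ is finite and each of its traces is quasidiagonal, it satisfies $\mathrm{dr}(A)\leq1$.
\end{introtheorem}

The purpose of this paper is to give a short proof of Theorem \ref{ThmB}, including the case without traces. Its two substantial inputs, both also used in \cite{CETWW}, are R\o rdam's comparison theorem for $\Z$-stable algebras (\cite{Ro04}) and the form of the completely positive approximation property due to Brown, Carri\'on and White (\cite{BCW16}).

\section*{\sc Existence and uniqueness}

\noindent
We keep the overall plan developed in \cite{MS14,SWW15,BBSTWW}. Put $B:=A\otimes\Z$, take $h\in\Z_+$ with spectrum $[0,1]$, and write
\[
a\otimes 1=a\otimes h+a\otimes(1-h).
\]
Each summand is to provide one colour. An existence result gives a model for the summand in the ultrapower $B_\omega$, which returns from finite dimensional algebras through a single order zero map. A uniqueness result then conjugates the model onto the summand.

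In \cite{BBSTWW} this is carried out when the extremal traces form a compact set, and separately for Kirchberg algebras. Uniqueness is reduced by a $2\times2$ matrix trick to a question about two positive elements of a relative commutant. One proves strict comparison for this commutant, determines its traces, and adapts the classification of positive elements of Robert and Santiago (\cite{RS10}). The proof in \cite{CETWW} extends these steps to all trace simplices by means of uniform property $\Gamma$ and complemented partitions of unity. The unit is removed in \cite{CE20}.

The closest work to ours is the recent preprint \cite{OAI}, which obtains the much more general bound $\dim_{\mathrm{nuc}}(A\otimes\Z)\leq1$ for all separable nuclear $A$. It builds its model by spreading the convex combinations of \cite{HKW12,BCW16} over a tensor factor, and it fits the error of the model into a part where the model is exact. Both ideas are used below. For uniqueness, \cite{OAI} establishes comparison, fullness and divisibility properties of a relative commutant in order to apply \cite[Lemma 5.3]{BBSTWW}.

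Our contribution is a direct proof of uniqueness, which replaces both the analysis of relative commutants and the classification of their positive elements. The model agrees with its target modulo the trace-kernel ideal $J$ of $B_\omega$ (see Paragraph \ref{Ultra}), so the following statement is enough.

\begin{introtheorem}\label{ThmC}
Let $A$ be an infinite dimensional, separable, simple, unital, nuclear $\Cs$-algebra, let $B:=A\otimes\Z$, and let $k\in\Z_+$ have spectrum $[0,1]$. Let $\Psi:A\to B_\omega$ be a completely positive contractive order zero map such that $\Psi(1)$ has spectrum $[0,1]$ and $\Psi(a)-a\otimes k\in J$ for all $a\in A$. Then there is a unitary $v\in B_\omega$ with
\[
v\Psi(a)v^*=a\otimes k,\quad a\in A.
\]
\end{introtheorem}

Comparing two maps which agree modulo $J$ is the viewpoint of Schafhauser (\cite{Sch20}), pursued with $\mathrm{KK}$-theory in \cite{CGSTW,HW26}. For Theorem \ref{ThmC} the unitary can be found by hand.

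\section*{\sc Obtaining uniqueness from rotations}

\noindent
Cut two order zero maps as in Theorem \ref{ThmC} at different spectral levels. We wish to move the higher cut of one map underneath the lower cut of the other. When there are traces, a quasicentral element $E\in J$ divides the higher cut in two. The part carried by $1-E$ is already in place. The part carried by $E$ is tracially null, so the argument behind Matui and Sato's property (SI) (\cite{MS12}) gives an intertwiner $s$ which copies it into the gap between the two levels. Since $s^2=0$, the element
\[
(1-s^*s-ss^*)^{1/2}+s-s^*
\]
is a unitary, and it performs the move. Without traces, two such rotations are used.

We then exchange the two maps and repeat at the next level. Each rotation commutes with the cuts below the current level, so after finitely many steps the cuts of the two maps interlace. This forces the maps to be close in norm. Interlacing is familiar from the classification of single positive elements (\cite{CiE08,RS10}); here it is applied to the maps themselves.

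Section \ref{S2} constructs the model, Section \ref{S3} the rotations, and Section \ref{S4} proves Theorem \ref{ThmC}. Theorems \ref{ThmA} and \ref{ThmB} follow in Section \ref{S5}.

\section{Preliminaries}

\noindent
Throughout, $A$ is an infinite dimensional, separable, simple, unital, nuclear $\Cs$-algebra, and $B:=A\otimes\Z$. We regard $A$ and $\Z$ as commuting subalgebras of the simple algebra $B$. We write $T(B)$ for the set of tracial states, and c.p.c.\ for completely positive and contractive.

\subsection{Order zero maps}\label{OZ}
By an \emph{order zero map} we always mean a c.p.c.\ map which preserves orthogonality of positive elements. The product of such a map with a positive contraction commuting with its range is again order zero.

Write $CA:=C_0((0,1])\otimes A$. For a $^*$-homomorphism $\phi$ defined on $CA$ and a positive contraction $f\in C_0((0,1])$, the formula
\[
\phi_f(a):=\phi(f\otimes a)
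\]
defines an order zero map. By \cite[Corollary 4.1]{WZ09}, every order zero map $\rho$ on $A$ is $\phi_{\id}$ for a unique $\phi$. So $\rho(1)$ commutes with $\rho(A)$ and, with $\rho^{1/2}:=\phi_{\sqrt{\id}}$,
\begin{equation}\label{eq:oz}
\rho(a)\rho(b)=\rho(1)\rho(ab),\qquad \rho^{1/2}(a)\rho^{1/2}(b)=\rho(ab).
\end{equation}
This holds for any unital domain. When the domain is simple, the kernel of $\phi$ consists of the functions vanishing on the non-zero spectrum of $\rho(1)$. In that case
\begin{equation}\label{eq:norm}
\|\rho(a)\|=\|\rho(1)\|\,\|a\|,
\end{equation}
and $\phi$ is injective exactly when $\rho(1)$ has spectrum $[0,1]$.

By definition, $\dim_{\mathrm{nuc}}(A)\leq1$ if $\id_A$ is a point-norm limit of compositions $A\to F^{(0)}\oplus F^{(1)}\to A$, where the $F^{(i)}$ are finite dimensional, the first map is c.p.c., and the second is order zero on each $F^{(i)}$. If the second map can also be taken contractive, then $\mathrm{dr}(A)\leq1$.

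\subsection{Ultrapowers}\label{Ultra}
Fix a free ultrafilter $\omega$ on $\mathbb N$, and view $B$ inside its norm ultrapower $B_\omega$. The \emph{trace-kernel ideal} is
\[
J:=\big\{(x_n)_{n=1}^\infty\in B_\omega:\lim_{n\to\omega}\sup_{\tau\in T(B)}\tau(x_n^*x_n)=0\big\},
\]
with the convention that $J=B_\omega$ if $T(B)=\emptyset$.

We use the diagonal argument known as Kirchberg's $\epsilon$-test (\cite[Lemma A.1]{Kir06}) in the following form. A countable system of $^*$-polynomial equations with coefficients in $B_\omega$ has a solution, provided its finite subsystems have arbitrarily good approximate solutions in a fixed ball. The same diagonal argument, applied to a quasicentral approximate unit of $J$, gives the next fact (\cite[Proposition 4.6]{KR14}). For each separable $\Cs$-subalgebra $D\subseteq B_\omega$, there is a positive contraction
\begin{equation}\label{eq:E}
E\in J\cap D'\quad\text{with}\quad Ex=x,\quad x\in D\cap J.
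\end{equation}

\subsection{The Jiang--Su algebra}\label{JS}
The algebra $\Z$ is simple, unital and nuclear, and has a unique trace $\tau_\Z$. Hence each $\tau\in T(B)$ equals $\tau|_A\otimes\tau_\Z$. We need three further facts.
\begin{enumerate}[(i)]
\item There is $h\in\Z_+$ with spectrum $[0,1]$ and $\tau_\Z(f(h))=\int_0^1f(t)\,dt$ for $f\in C([0,1])$ (\cite[Theorem 2.1]{Ro04}). We fix such an $h$.
\item Every separable subset of $B_\omega$ commutes with a unital copy of $\Z$ in $B_\omega$. If $A$ is $\Z$-stable, then there are $^*$-homomorphisms $\kappa_m:B\to A$ with $\kappa_m(a\otimes1)\to a$ for $a\in A$. Both statements hold because $\Z$ is strongly self-absorbing (\cite{JS99,TW07}).
\item If $x,y\in B_+$, $y\neq0$, and $d_\tau(x)<d_\tau(y)$ for all $\tau\in T(B)$, then $x$ is Cuntz below $y$. Here $d_\tau(x):=\lim_n\tau(x^{1/n})$. When $T(B)=\emptyset$, this says that $B$ is purely infinite. See \cite[Corollaries 4.6 and 5.1]{Ro04}, which use \cite{Ha14}. It follows (\cite[Proposition 2.4]{Ro92}) that for each $\delta>0$ there is $w\in\overline{yB}$ with $w^*w=(x-\delta)_+$.
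\end{enumerate}

\subsection{Completely positive approximations}
Nuclearity is used in two forms. The first refines \cite{HKW12}.

\begin{theorem}[{\cite[Theorems 3.1 and 2.2]{BCW16}}]\label{BCW}
There are finite dimensional $\Cs$-algebras $F_n$ and c.p.c.\ maps $\theta_n:A\to F_n$ and $\zeta_n:F_n\to A$ such that
\begin{enumerate}
\item[\rm(i)] $\zeta_n(\theta_n(a))\to a$ for $a\in A$,
\item[\rm(ii)] each $\zeta_n$ is a finite convex combination of order zero maps,
\item[\rm(iii)] $\|\theta_n(a)\theta_n(b)\|\to0$ whenever $a,b\in A_+$ and $ab=0$.
\end{enumerate}
If $A$ and all its traces are quasidiagonal, then one can also arrange that $\|\theta_n(ab)-\theta_n(a)\theta_n(b)\|\to0$ for $a,b\in A$.
\end{theorem}

In the last case, $\theta_n(1)$ is asymptotically a projection. Compressing $F_n$ and $\theta_n$ by a nearby projection preserves (i)--(iii), and gives
\begin{equation}\label{eq:unital}
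\|\theta_n(1)-1_{F_n}\|\to0.
\end{equation}

The second form is standard in proofs of property (SI).

\begin{lemma}[{cf.\ \cite[Lemma 3.1]{MS12}}]\label{Pure}
Let $\mu$ be a pure state on $A$. Then $\id_A$ is a point-norm limit of maps of the form
\begin{equation}\label{eq:pure}
a\mapsto\sum_{i,j=1}^N\mu(b_i^*ab_j)c_i^*c_j,\qquad b_i,c_i\in A.
\end{equation}
\end{lemma}

\begin{proof}
Approximate $\id_A$ by $\zeta\circ\theta$, with $\theta:A\to M_n$ and $\zeta:M_n\to A$ unital and completely positive. The matrix $(\zeta(e_{ij}))_{i,j}$ is positive, so $\zeta(e_{ij})=\sum_{l=1}^nc_{li}^*c_{lj}$ for some $c_{li}\in A$. After relabelling, $\zeta(\theta(a))=\sum_{i,j=1}^N\theta'(a)_{ij}c_i^*c_j$, where $N=n^2$ and $\theta':A\to M_N$ is the direct sum of $n$ copies of $\theta$.

Let $(\pi,\mathcal H,\xi)$ be the GNS representation of $\mu$. As $A$ is simple, unital and infinite dimensional, $\pi$ is faithful and its range contains no non-zero compact operator. By the matrix version of Glimm's lemma (\cite[Section II.5]{Da96}), $\theta'$ is a point-norm limit of compressions $V^*\pi(\cdot)V$ by isometries $V:\mathbb C^N\to\mathcal H$. Approximate the $i$-th column of $V$ by a vector $\pi(b_i)\xi$.
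\end{proof}

\section{A one-coloured model}\label{S2}

\noindent
We lay out the terms of a convex combination side by side along the spectrum of $h$. Integration recovers the convex combination in norm, and this controls all traces at once.

\begin{lemma}[{cf.\ \cite[Lemma 5.2]{CETWW} and \cite[Section 3]{OAI}}]\label{Model}
Let $F_n$, $\theta_n$ and $\zeta_n$ satisfy {\rm(i)--(iii)} of Theorem \ref{BCW}. There are order zero maps $\eta_n:F_n\to B\cap\{h\}'$ such that the map $\Phi:A\to B_\omega$ induced by $(\eta_n\circ\theta_n)_{n=1}^\infty$ has the following properties:
\begin{enumerate}
\item[\rm(i)] $\Phi$ is order zero;
\item[\rm(ii)] $\Phi(a)-a\in J$ for $a\in A$;
\item[\rm(iii)] $h\Phi(1)$ and $(1-h)\Phi(1)$ have spectrum $[0,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $A\otimes\Cs(1,h)\subseteq B$ with $C([0,1],A)$, and define $M:C([0,1],A)\to A$ by $M(x):=\int_0^1x(t)\,dt$. By the choice of $h$, every $\tau\in T(B)$ agrees with $\tau\circ M$ on this subalgebra.

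Write $\zeta_n=\sum_i\lambda_{n,i}\zeta_{n,i}$ as a convex combination of order zero maps. Choose continuous functions $p_{n,i}:[0,1]\to[0,1]$, supported in disjoint intervals of lengths $\lambda_{n,i}$, with $\sum_i(\lambda_{n,i}-\int_0^1p_{n,i})<1/n$. Set
\[
\eta_n(x)(t):=\sum_ip_{n,i}(t)\zeta_{n,i}(x),\qquad\Phi_n:=\eta_n\circ\theta_n.
\]
At each $t$ at most one term is present, so $\eta_n$ is order zero. Also $\|M\circ\eta_n-\zeta_n\|<1/n$, so
\begin{equation}\label{eq:mean}
M(\Phi_n(a))\to a,\quad a\in A.
\end{equation}

By \eqref{eq:oz}, $\|\Phi_n(a)\Phi_n(b)\|\leq\|\theta_n(a)\theta_n(b)\|$, which gives (i). By the Schwarz inequality,
\begin{align*}
0&\leq M\big((\Phi_n(a)-a)^*(\Phi_n(a)-a)\big)\\
&\leq M(\Phi_n(a^*a))-a^*M(\Phi_n(a))-M(\Phi_n(a))^*a+a^*a.
\end{align*}
The last expression tends to $0$ in norm by \eqref{eq:mean}, which gives (ii).

Finally, $1\geq\int_0^1\|\Phi_n(1)(t)\|\,dt\geq\|M(\Phi_n(1))\|\to1$, so the integrands tend to $1$ in measure. Given $t\in[0,1]$, we can therefore find $t_n\to t$ with $\nu_n:=\|\Phi_n(1)(t_n)\|\to1$. Now $t_n\nu_n$ lies in the spectrum of $h\Phi_n(1)$, and $(1-t_n)\nu_n$ in that of $(1-h)\Phi_n(1)$. Taking limits gives (iii).
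\end{proof}

\section{Rotations}\label{S3}

\noindent
In this section we move order zero maps with values in $J$ underneath maps of the following kind.

\begin{definition}
An order zero map $\rho:A\to B_\omega$ is \emph{large} in either of the following cases:
\begin{enumerate}[(a)]
\item $T(B)\neq\emptyset$, and there is $k\in\Z_+$ of norm one with $\rho(a)-a\otimes k\in J$ for all $a\in A$;
\item $T(B)=\emptyset$ and $\|\rho(1)\|=1$.
\end{enumerate}
\end{definition}

The next lemma is a version of property (SI), proved by Matui and Sato's method.

\begin{lemma}[{cf.\ \cite[Section 3]{MS12} and \cite[Section 4.1]{BBSTWW}}]\label{SI}
Let $\rho:A\to B_\omega$ and $\sigma:A\to J$ be order zero maps, with $\rho$ large. Then there is $s\in B_\omega$ with
\begin{equation}\label{eq:SI}
\rho(1)s=s\quad\text{and}\quad s^*\rho(a)s=\sigma(a),\quad a\in A.
\end{equation}
\end{lemma}

\begin{proof}
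By \eqref{eq:E}, there is a positive contraction $e\in J$ acting as a unit on $\sigma^{1/2}(A)$. We first claim that for each $d\in A_+$ of norm one there is $w\in B_\omega$ with
\begin{equation}\label{eq:w}
w^*w=e\quad\text{and}\quad\rho(d)w=w.
\end{equation}
Represent $e$ and $\rho(d)$ by sequences $(e_n)$ and $(y_n)$ of positive contractions. Fix $\delta\in(0,1)$ and put $y_n':=(y_n-1+\delta)_+$. If $T(B)=\emptyset$, then $\|\rho(d)\|=1$ by \eqref{eq:norm}, so $y_n'\neq0$ for $\omega$-almost all $n$. Otherwise $(y_n')$ agrees modulo $J$ with $(d\otimes k-1+\delta)_+$, a non-zero positive element of the simple unital algebra $B$. Then
\[
\lim_{n\to\omega}\inf_{\tau\in T(B)}d_\tau(y_n')\geq\lim_{n\to\omega}\inf_{\tau\in T(B)}\tau(y_n')>0,
\]
while $d_\tau((e_n-\delta)_+)\leq\tau(e_n)/\delta\to0$ along $\omega$, uniformly in $\tau$. In both cases, for $\omega$-almost all $n$, \ref{JS}(iii) gives $w_n\in\overline{y_n'B}$ with $w_n^*w_n=(e_n-2\delta)_+$. These contractions satisfy $\|w_n^*w_n-e_n\|\leq2\delta$ and $\|y_nw_n-w_n\|\leq\delta$. The claim follows by the $\epsilon$-test.

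Now fix a finite set $\mathcal F\subset A$ containing $1$, a tolerance $\epsilon\in(0,1)$, and a pure state $\mu$ on $A$. Choose $b_i,c_i$ so that the map \eqref{eq:pure} is within $\epsilon$ of the identity on $\mathcal F$. Pure states can be excised (\cite[Proposition 2.2]{AAP}), so there is $d\in A_+$ of norm one such that
\[
\|dxd-\mu(x)d^2\|\Big(\sum_i\|c_i\|\Big)^2<\epsilon
\]
for each of the finitely many elements $x=b_i^*ab_j$ with $a\in\mathcal F$.

Take $w$ as in \eqref{eq:w}. Since $\rho(d)\leq\rho(1)\leq1$, we have $\rho(1)w=w$. So \eqref{eq:oz} gives $w^*\rho(x)w=w^*\rho(dxd)w$ for $x\in A$, and in particular $e=w^*\rho(d^2)w$. Therefore
\[
\|w^*\rho(x)w-\mu(x)e\|\leq\|dxd-\mu(x)d^2\|.
\]
Put $s:=\sum_i\rho(b_i)w\sigma^{1/2}(c_i)$. Then $\rho(1)s=s$, and for $a\in\mathcal F$,
\begin{align*}
s^*\rho(a)s&=\sum_{i,j}\sigma^{1/2}(c_i^*)\,w^*\rho(b_i^*ab_j)w\,\sigma^{1/2}(c_j)\\
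&\approx_\epsilon\sum_{i,j}\mu(b_i^*ab_j)\sigma(c_i^*c_j)\approx_\epsilon\sigma(a).
\end{align*}
Taking $a=1$ shows that $\|s\|^2\leq3$, so the $\epsilon$-test completes the proof.
\end{proof}

We now make the word `underneath' precise.

\begin{definition}
For order zero maps $\alpha,\beta:A\to B_\omega$, write $\alpha\under\beta$ if $\beta(a)\alpha(1)=\alpha(a)$ for all $a\in A$.
\end{definition}

Suppose that $\alpha\under\beta$. Taking adjoints shows that $\alpha(1)$ commutes with $\beta(A)$. Together with \eqref{eq:oz}, this gives
\begin{align}
\beta(a)\alpha(b)&=\alpha(ab)=\alpha(a)\beta(b),&&a,b\in A,\label{eq:mult}\\
\alpha(a)&\leq\beta(a),&&a\in A_+.\label{eq:order}
\end{align}
The relation is transitive: if also $\beta\under\gamma$, then $\gamma(a)\alpha(1)=\gamma(a)\beta(1)\alpha(1)=\alpha(a)$. The basic example is $y\phi_g\under\phi_f$, where $fg=g$ and $y$ is a positive contraction commuting with $\phi(CA)$.

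\begin{lemma}[Rotation]\label{Rot}
Let $\rho$, $\sigma$ and $s$ be as in Lemma \ref{SI}, and suppose that $\rho(1)\sigma(1)=0$. Then
\[
u:=(1-s^*s-ss^*)^{1/2}+s-s^*
\]
is a unitary in $1+J$, and
\begin{enumerate}
\item[\rm(i)] $ux=(1-\sigma(1))^{1/2}x+sx$ whenever $x\in B_\omega$ and $\rho(1)x=0$;
\item[\rm(ii)] $\rho(a)s=s\beta(a)$ for $a\in A$ whenever $\sigma\under\beta$;
\item[\rm(iii)] $u$ commutes with $\gamma(A)$ whenever $\rho\under\gamma$ and $\sigma\under\gamma$;
\item[\rm(iv)] $\Ad u\circ\alpha\under\rho$ whenever $\alpha\under\sigma\under\beta$ for some $\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:SI}, $s^*s=\sigma(1)$. Hence $s\in J$, $s\rho(1)=0$, and $s^2=s\rho(1)s=0$. So $s^*s$ and $ss^*$ are orthogonal contractions, and $y:=s-s^*$ is a skew-adjoint contraction with $y^*y=s^*s+ss^*$. It follows that $u=(1-y^*y)^{1/2}+y$ is a unitary in $1+J$.

(i) We have $s^*x=s^*\rho(1)x=0$. As $s^*s$ and $ss^*$ are orthogonal, this also gives $(1-s^*s-ss^*)^{1/2}x=(1-s^*s)^{1/2}x$.

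(ii) Expand $(\rho(a)s-s\beta(a))^*(\rho(a)s-s\beta(a))$. By \eqref{eq:oz}, \eqref{eq:SI} and \eqref{eq:mult}, each of the four products equals $\sigma(a^*a)$, so they cancel.

(iii) By (ii), $\gamma(a)s=\gamma(a)\rho(1)s=\rho(a)s=s\gamma(a)$. As $\gamma(A)$ is self-adjoint, it commutes with $s^*$ too, and so with $u$.

(iv) Since $\sigma(1)\alpha(a)=\alpha(a)$, we have $\rho(1)\alpha(a)=0$, and (i) gives $u\alpha(a)=s\alpha(a)$. By (ii),
\[
\rho(a)u\alpha(1)=s\beta(a)\alpha(1)=s\alpha(a)=u\alpha(a).
\]
Multiply on the right by $u^*$.
\end{proof}

\section{Uniqueness for maps out of cones}\label{S4}

\noindent
Fix $k\in\Z_+$ with spectrum $[0,1]$, and define $\iota:CA\to B$ by $\iota(f\otimes a):=a\otimes f(k)$. Call a $^*$-homomorphism $CA\to B_\omega$ \emph{admissible} if it is injective and agrees with $\iota$ modulo $J$. Conjugation by a unitary in $1+J$ preserves admissibility. The next lemma performs one step of the interlacing.

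\begin{lemma}\label{Step}
Let $\phi,\psi:CA\to B_\omega$ be admissible. Let $0<p<q<1$, and let $f,g\in C_0((0,1])$ be positive contractions with $f=1$ on $[p,1]$ and $g=0$ on $(0,q]$. Then there is a unitary $u\in1+J$ such that
\begin{enumerate}
\item[\rm(i)] $\Ad u\circ\psi_g\under\phi_f$, and
\item[\rm(ii)] $u$ commutes with $\gamma(A)$ whenever $\phi_f\under\gamma$ and $\psi_f\under\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Using the gap between $p$ and $q$, choose positive contractions $g',r,r'\in C_0((0,1])$, all supported in $[p,1]$, with
\[
g'g=g,\qquad r'r=r,\qquad rg'=0,\qquad\|r\|=1.
\]

Suppose first that $T(B)\neq\emptyset$. By \eqref{eq:E}, there is a positive contraction $E\in J$ which commutes with the ranges of $\phi$ and $\psi$ and satisfies
\begin{equation}\label{eq:agree}
(1-E)^{1/2}\phi(x)=(1-E)^{1/2}\psi(x),\quad x\in CA.
\end{equation}
Set
\[
\rho:=(1-E)\phi_r\under\phi_f,\qquad\sigma:=E\psi_{g'}\under\psi_f.
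\]
Then $\sigma(A)\subseteq J$, and $\rho$ is large because $\rho(a)-a\otimes r(k)\in J$. By \eqref{eq:agree}, $\rho=(1-E)\psi_r$, so $\rho(1)$ annihilates both $\sigma(1)$ and $\psi_g(A)$. Take $s$ and $u$ from Lemma \ref{Rot}. Part (iii) of that lemma gives (ii). Since $\sigma(1)\psi_g(a)=E\psi_g(a)$, Lemma \ref{Rot}(i) and \eqref{eq:agree} give
\[
u\psi_g(a)=(1-E)^{1/2}\phi_g(a)+s\psi_g(a),\quad a\in A.
\]
By Lemma \ref{Rot}(ii), $\phi_f(a)s=\phi_f(a)\rho(1)s=\rho(a)s=s\psi_f(a)$. As $fg=g$, we obtain
\[
\phi_f(a)u\psi_g(1)=(1-E)^{1/2}\phi_g(a)+s\psi_g(a)=u\psi_g(a).
\]
Multiplying on the right by $u^*$ proves (i).

Now suppose that $T(B)=\emptyset$, so that $J=B_\omega$. By \ref{JS}(ii), some unital copy of $\Z$ commutes with the ranges of $\phi$ and $\psi$. In this copy, choose positive elements $z_0,z_1,z_2$ of norm one with $z_1z_0=z_0$ and $z_1z_2=0$. Set
\[
\sigma_1:=\psi_{g'},\qquad\rho_1:=z_0\psi_r,\qquad\sigma_2:=z_1\psi_{r'},\qquad\rho_2:=z_2\phi_r.
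\]
Injectivity gives $\|\psi_r(1)\|=\|\phi_r(1)\|=1$. So $\rho_1$ and $\rho_2$ are large, by \eqref{eq:norm} for the order zero maps $z\mapsto z\psi_r(1)$ and $z\mapsto z\phi_r(1)$ on $\Z$. Moreover $\rho_i(1)\sigma_i(1)=0$ for $i=1,2$, and
\[
\psi_g\under\sigma_1\under\psi_f,\qquad\rho_1\under\sigma_2\under\psi_f,\qquad\rho_2\under\phi_f.
\]
Let $u_i$ be the unitary given by Lemma \ref{Rot} for $\rho_i$ and $\sigma_i$, and put $u:=u_2u_1$. Lemma \ref{Rot}(iv) gives first $\Ad u_1\circ\psi_g\under\rho_1\under\sigma_2$, and then $\Ad u\circ\psi_g\under\rho_2\under\phi_f$. This is (i), and (ii) again follows from Lemma \ref{Rot}(iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmC}]
Let $\phi:=\iota$, and let $\psi:CA\to B_\omega$ be the $^*$-homomorphism with $\psi_{\id}=\Psi$. Both are injective by Paragraph \ref{OZ}. They agree modulo $J$ on the generators $\id\otimes a$ of $CA$, so both are admissible.

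Fix $m\in\mathbb N$. For $j=1,\dots,2m$, let $f_j$ be $0$ on $[0,\frac{j-1}{2m}]$, $1$ on $[\frac{2j-1}{4m},1]$, and linear in between. Write
\[
\chi_j:=\begin{cases}\phi_{f_j},&j\text{ odd},\\ \psi_{f_j},&j\text{ even}.\end{cases}
\]
We claim that, after conjugating each of $\phi$ and $\psi$ by a unitary in $1+J$,
\begin{equation}\label{eq:chain}
\chi_{2m}\under\chi_{2m-1}\under\dots\under\chi_1.
\end{equation}
Suppose that $\chi_j\under\dots\under\chi_1$ for some $j<2m$; this is vacuous for $j=1$. Say $j$ is odd; for even $j$, exchange the roles of $\phi$ and $\psi$. Lemma \ref{Step}, with $f:=f_j$ and $g:=f_{j+1}$, gives $u$ with $\Ad u\circ\psi_{f_{j+1}}\under\chi_j$. For even $i<j$, we have $\phi_{f_j}\under\chi_i$ by hypothesis, and $\psi_{f_j}\under\chi_i$ because $f_if_j=f_j$. So $u$ commutes with $\chi_i(A)$ by Lemma \ref{Step}(ii). Replacing $\psi$ by $\Ad u\circ\psi$ therefore leaves $\chi_1,\dots,\chi_j$ unchanged and extends the chain by one term. This proves the claim.

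Put $f_{\mathrm{odd}}:=\frac1m\sum_{j=1}^mf_{2j-1}$ and $f_{\mathrm{even}}:=\frac1m\sum_{j=1}^mf_{2j}$. We have $\|f_{\mathrm{odd}}+f_{\mathrm{even}}-2\,\id\|\leq1/m$ and $0\leq f_{\mathrm{odd}}-f_{\mathrm{even}}\leq1/m$, so both functions are within $1/m$ of $\id$. Let $a\in A$ be a positive contraction. By \eqref{eq:chain} and \eqref{eq:order}, the elements $\chi_j(a)$ decrease with $j$, whence
\[
0\leq\phi_{f_{\mathrm{odd}}}(a)-\psi_{f_{\mathrm{even}}}(a)=\frac1m\sum_{j=1}^m\big(\chi_{2j-1}(a)-\chi_{2j}(a)\big)\leq\frac1m\chi_1(a).
\]
Thus $\|\phi_{\id}(a)-\psi_{\id}(a)\|\leq3/m$. In terms of the original maps, we have found a unitary $v_m\in B_\omega$ with
\[
\|v_m\Psi(a)v_m^*-a\otimes k\|\leq3/m
\]
for every positive contraction $a\in A$. The $\epsilon$-test now gives $v$.
\end{proof}

\section{Nuclear dimension and decomposition rank}\label{S5}

\noindent
It remains to apply Theorem \ref{ThmC} to the model, once for each colour.

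\begin{proof}[Proof of Theorem \ref{ThmB}]
Being $\Z$-stable, $A$ is infinite dimensional, so the previous sections apply. Take $F_n$, $\theta_n$, $\eta_n$ and $\Phi$ from Lemma \ref{Model}, and put $h_0:=h$ and $h_1:=1-h$. For $i=0,1$, the order zero map $h_i\Phi$ satisfies the hypotheses of Theorem \ref{ThmC} with $k:=h_i$. So there are unitaries $v^{(i)}\in B_\omega$ with
\[
v^{(i)}h_i\Phi(a)v^{(i)*}=a\otimes h_i,\quad a\in A.
\]
Represent $v^{(i)}$ by unitaries $v^{(i)}_n\in B$, and define $\Lambda_n:F_n\oplus F_n\to B$ by
\[
\Lambda_n(x_0,x_1):=\sum_{i=0}^1v_n^{(i)}h_i\eta_n(x_i)v_n^{(i)*}.
\]
As $h$ commutes with $\eta_n(F_n)$, the map $\Lambda_n$ is order zero on each summand. The map $a\mapsto(\theta_n(a),\theta_n(a))$ is c.p.c., and
\begin{equation}\label{eq:final}
\lim_{n\to\omega}\|\Lambda_n(\theta_n(a),\theta_n(a))-a\otimes1\|=0,\quad a\in A.
\end{equation}
Composing with the $^*$-homomorphisms $\kappa_m:B\to A$ of \ref{JS}(ii) shows that $\dim_{\mathrm{nuc}}(A)\leq1$.

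Suppose now that $A$ is finite and that its traces are quasidiagonal. Then $A\cong B$ is not purely infinite, so it has a trace by \ref{JS}(iii). Quasidiagonality of this trace provides asymptotically multiplicative, unital, completely positive maps from $A$ to matrix algebras. These are asymptotically isometric because $A$ is simple, so $A$ is quasidiagonal. We may therefore run the argument above with maps $\theta_n$ satisfying \eqref{eq:unital}. Taking $a=1$ in \eqref{eq:final} gives
\[
\lim_{n\to\omega}\|\Lambda_n\|=\lim_{n\to\omega}\|\Lambda_n(1_{F_n},1_{F_n})\|=1.
\]
Dividing $\Lambda_n$ by $\max\{1,\|\Lambda_n\|\}$ makes it contractive and preserves \eqref{eq:final}. Hence $\mathrm{dr}(A)\leq1$.
\end{proof}

Theorem \ref{ThmB} gives one implication of Theorem \ref{ThmA}, and \cite{Wi12} gives the other.

\end{document}
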